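# Soliton ejection from potential wells near a linear resonance: a proof and a speed law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a slow bright soliton can leave part of its norm in a potential well and return faster than it came. We prove that the cubic nonlinear Schrödinger equation has this behaviour. The soliton amplitude is taken to be $u_0=\kappa+\delta$, where $-\kappa^2/2$ is a linear level of the well, $\delta>0$ is fixed and $\kappa$ is large. The dynamics then reduces, with controlled error, to a system in which the shape of the well enters through one number $\beta\in(1,2]$. A Lyapunov function for this system shows that the soliton is always ejected, with $v_e^2>v_i^2+7\delta^2/(9\beta)$. The gain $v_e^2-v_i^2$ is bounded above and below by fixed multiples of $v_i^2+\delta^2$. The ratio $v_e/v_i$ is therefore unbounded, and a soliton at rest is ejected as well. The result covers nodeless and multi-node modes and every Pöschl–Teller shape, including the reflectionless ones.

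## I. Introduction

A soliton crossing a weak, smooth potential behaves like a Newtonian particle. A well with bound states can do more, because it can exchange norm with the soliton. This matters for optical beams and for attractive condensates, where reflection and trapping by a narrow well have been observed [1].

Goodman, Holmes and Weinstein [2] attributed trapping to a resonance between the soliton and a nonlinear defect mode. Lee and Brand [3] explained quantum reflection with a two-mode variational model. Ernst and Brand [4] related trapping to the linear levels of the well and found reflected solitons coexisting with trapped components.

Uthayakumar, Al Sakkaf and Al Khawaja [5] then found numerically that the reflected soliton can be much faster than the incident one. They called this soliton ejection and interpreted it through an energy balance. Their accurate speed formulas take norms or energies from the simulation as input, and they report that their one closed formula lies far from the data. Later work examined the trapped modes in more detail [6].

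The rigorous literature treats other regimes. These include slow solitons in slowly varying or weak potentials [7,8], fast solitons [9,10], and the confinement of slow solitons on graphs [11]. A recent overview is in [12]. To our knowledge, ejection has not been proved for any well, and no lower bound on its speed is known.

Here we prove ejection near a linear resonance and determine its speed without numerical input. The two-mode picture is that of [2–4]. The reduction uses the modulation and energy method of [7,8,13], and the reduced system resembles the formal equations for weakly interacting solitons [14,15]. What is new is the justification of the resonant limit and the global analysis of the reduced system.

Section II states the result. Section III derives the reduced model and shows that it ejects the soliton. Section IV treats multi-node modes and stationary solitons and completes the proof. Section V concludes.

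## II. Characterisation of soliton ejection

We consider
$$i\psi_t=-\tfrac12\psi_{xx}-|\psi|^2\psi+V\psi,\qquad V(x)=\kappa^2W(\kappa x).\tag{1}$$
A general nonlinear coefficient $g>0$ is removed by rescaling $\psi$. The shape $W$ is fixed, even, $C^1$ and nondecreasing in $|x|$, with
$$-Ce^{-\nu|x|}\le W\le0,\qquad \nu>4/3.$$
We assume that $-\frac12\partial_x^2+W$ has the eigenvalue $-\frac12$, with real normalised eigenfunction $\phi$. This need not be the ground state. Define
$$\beta=1+2\int\phi^4dx .$$
Section IV A shows that $1<\beta\le2$.

The well $-V_0\,\mathrm{sech}^2\alpha x$ has levels $-\kappa_j^2/2$, where $\kappa_j=\alpha(\Lambda-j)$, $\Lambda(\Lambda+1)=2V_0/\alpha^2$ and $0\le j<\Lambda$. Every level with $\kappa_j<3\alpha/2$ is admissible, so the top level always is. For a Gaussian well, all levels are admissible.

Write $Q[w,p,X,\vartheta]=e^{i\vartheta+ip(x-X)}w\,\mathrm{sech}\,w(x-X)$. The initial state is the free soliton $Q[u_0,v_i,x_0,0]$, with
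$$u_0=\kappa+\delta,\qquad \kappa x_0=-\tfrac32\ln\kappa-\ell .$$

**Theorem 1.** *Fix $\delta>0$ and $v_i\ge0$. For each sufficiently large $\ell$ there are positive numbers $v_e,n_t,c,c'$ with the following properties.*

*(a) For all large $\kappa$ and $c\ln\kappa\le\kappa t\le2c\ln\kappa$,*
$$\psi=Q[w,p,X,\vartheta]+b\sqrt\kappa\,\phi(\kappa x)+f,$$
*where $X<x_0$ and*
$$|p+v_e|+\big||b|^2-n_t\big|+\big|w-u_0+\tfrac{n_t}2\big|+\frac{\|f_x\|_2^2+\kappa^2\|f\|_2^2}{\kappa}\le\kappa^{-c'}.$$

*(b) The ejection speed and the trapped norm satisfy*
$$v_e^2=v_i^2+n_t\Big(\frac\beta4n_t-\delta\Big),\qquad n_t>\frac{14\,\delta}{3\beta}.\tag{2}$$
*Consequently*
$$v_e^2>v_i^2+\frac{7\delta^2}{9\beta}.\tag{3}$$
*There are also absolute constants $C_1,C_2>0$ such that*
$$C_1(v_i^2+\delta^2)\le v_e^2-v_i^2\le C_2(v_i^2+\delta^2).\tag{4}$$

*(c) If $v_i>0$, then $v_e\to\mathcal V_\beta(v_i,\delta)$ as $\ell\to\infty$. The function $\mathcal V_\beta$ is homogeneous of degree one and depends on the well only through $\beta$. It is the exit speed of the unique incoming solution of Eq. (5) below.*

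The kinetic energy of the soliton is of order $\kappa$, so by (a) the share of radiation in the energy balance vanishes. The identity in (2) is the limiting form of the balance used in [5]. That balance alone does not imply ejection, since trapping a norm between $0$ and $4\delta/\beta$ would slow the soliton down. The theorem says that the dynamics always carries $n_t$ past this threshold.

### A. Effect of the initial speed and position

Since $\beta\le2$, Eq. (3) gives $v_e>0.62\,\delta$ however small $v_i$ is. Hence $v_e/v_i$ is unbounded, and a soliton at rest is ejected. For $v_i\ll\delta$, Eq. (4) confines $v_e$ between two fixed multiples of $\delta$. By (c), a moving soliton forgets its launch position. These are the counterparts of the plateaus reported in [5].

### B. Effect of the amplitude and depth

The control parameter is the detuning $\delta=u_0-\kappa$. For a given $v_i$, any prescribed speed is exceeded by choosing first $\delta$ and then a deep enough well. By scaling, the theorem also describes one fixed well with small $\delta$ and $v_i$.

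As a consistency check, Fig. 1 of [5] has $V_0=3.9$, $\alpha=0.69\sqrt{V_0}$, $u_0=1$ and $v_i=0.15$. The one-node level has $\kappa\approx0.83$, so Eq. (3) suggests $v_e>0.18$. The reported value is $0.32$.

### C. Effect of the shape

No ejection was seen for reflectionless wells in [5], and a deviation from that shape was taken to be necessary. It is not necessary. For $V_0=\alpha^2$ we have $\kappa=\alpha$, $\phi=2^{-1/2}\,\mathrm{sech}\,x$ and $\beta=5/3$, so that $v_e^2>v_i^2+\frac7{15}\delta^2$.

## III. Theoretical model for the ejection mechanism and speed

The model involves the soliton velocity $v$, the complex amplitude $a$ of the trapped mode, and the overlap $q>0$ of their tails. With $n=|a|^2$, and a dot denoting the derivative in $s=\kappa t$, it reads
$$\dot q=vq,\qquad \dot v=q\,\mathrm{Re}\,a,\qquad \dot a=i\Big(\frac\beta2n-\delta\Big)a+iq.\tag{5}$$
The solutions of interest obey the conservation law
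$$v^2-v_i^2=\frac\beta4n^2-\delta n+2q\,\mathrm{Re}\,a.\tag{6}$$

### A. Reduction of the field equation

Put $\epsilon=1/\kappa$ and $\psi=\kappa e^{i\kappa^2t/2}u(\kappa x,\kappa^2t)$. In this subsection $x$ and $t$ denote the rescaled variables, so $s=\epsilon t$. Then
$$iu_t=\mathcal E'(u),\qquad \mathcal E(u)=\tfrac12\langle Lu,u\rangle-\tfrac14\int|u|^4,\qquad L=-\tfrac12\partial_x^2+\tfrac12+W,$$
where $\langle f,h\rangle=\mathrm{Re}\int f\bar h$. The equation is globally well posed in $H^1$ and conserves $\mathcal E$. We write $\mathcal E_0$ for the functional with $W=0$, and $\|\cdot\|$ for the $H^1$ norm.

Decreasing $\nu$ if necessary, assume $\sigma:=\frac32\nu-2\in(0,\frac12)$. From $\phi=-e^{-|x|}*(W\phi)$ we obtain $|\phi|\le Ce^{-|x|}$ and
$$\phi=Ae^x\big[1+O(\min(1,e^{\nu x}))\big],\qquad A=-\int e^{-x}W\phi\,dx.\tag{7}$$
We choose the sign of $\phi$ so that $A>0$.

Decompose $u=U+f$, with $U=Q+b\phi$, by imposing
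$$\int f\phi=0,\qquad \langle f,i\partial_jQ\rangle=0\quad (j=w,p,X,\vartheta).$$
The implicit function theorem gives this decomposition for small $f$, because $Q$ and $\phi$ barely overlap. Define $z=(q,v,\mu,a)$ by
$$2Ae^X=\epsilon^{3/2}q,\qquad p=\epsilon v,\qquad w=1+\epsilon\mu,\qquad b=\epsilon^{1/2}e^{i\vartheta}a .$$

**Proposition 2.** *Suppose that the solution of (5) with data $(q,v,a)=(2Ae^{-\ell},v_i,0)$ is bounded for $s\ge0$. Complete it to $z_*$ by setting $\mu=\delta-n/2$. Then for some $c>0$ and all small $\epsilon$,*
$$|z-z_*|+\epsilon^{-2}\|f\|^2\le C\epsilon^{\sigma/2}\qquad(0\le s\le2c\ln\kappa).$$

*Proof.* We work under the bootstrap assumptions $|z-z_*|\le1$ and $\|f\|\le\epsilon$. They imply $e^X=O(\epsilon^{3/2})$.

*Modulation equations.* The free soliton satisfies $\mathcal E_0'(Q)=iDQ$, where $D=p\partial_X+\omega\partial_\vartheta$ and $\omega=(w^2+p^2-1)/2$. Let $m=(w_t,p_t,X_t-p,\vartheta_t-\omega)$. Since $L\phi=0$,
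$$i\sum_jm_j\partial_jQ+ib_t\phi+if_t=\mathcal R+\mathcal E''(U)f+O_{L^2}(\|f\|^2),\tag{8}$$
where
$$\mathcal R=WQ-|U|^2U+|Q|^2Q,\qquad \|\mathcal R\|_2=O(\epsilon^{3/2}).$$

Pair (8) with $\partial_kQ$. Differentiating the orthogonality conditions gives
$$\langle if_t,\partial_kQ\rangle=\langle f,iD\partial_kQ\rangle+O(|m|\,\|f\|).$$
Differentiating $\mathcal E_0'(Q)=iDQ$ and using orthogonality gives
$$\langle\mathcal E_0''(Q)f,\partial_kQ\rangle=\langle f,iD\partial_kQ\rangle.$$
The leading terms cancel. In addition, $(\mathcal E''(U)-\mathcal E_0''(Q))\partial_kQ$ has $L^2$ norm $O(\epsilon^{3/2}\ln^2\kappa)$.

Next integrate (8) against $\phi$. Here $\int\phi Lf=0$ and $\||U|^2\phi\|_2=O(\epsilon)$.

The matrix $\langle i\partial_jQ,\partial_kQ\rangle$ is uniformly invertible, and $\langle\mathcal R,\partial_kQ\rangle=O(\epsilon^2)$. The two sets of equations therefore give $m=O(\epsilon^2)$ and $b_t=O(\epsilon^{3/2})$. More precisely, taking $k=\vartheta$ and $k=X$,
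$$w_t=\langle\mathcal R,iQ\rangle+O(\epsilon^{2+\sigma}+\|f\|^2),$$
$$(wp)_t=\langle\mathcal R,Q_x\rangle+O(\epsilon^{2+\sigma}+\|f\|^2),$$
$$ib_t=\int\phi\mathcal R+O(\epsilon^2).$$

In the first two pairings, $WQ$ contributes $O(e^{\nu X})=O(\epsilon^{2+\sigma})$. Terms of second or third order in $b$ contribute $O(\epsilon^3\ln\kappa)$. By (7), up to an error $O(\epsilon^{2+\sigma})$ in these pairings, the term linear in $b$ may be replaced by
$$-\tfrac12\epsilon^2q\,e^{i\vartheta}e^{x-X}\,\mathrm{sech}^2(x-X)\,(3\,\mathrm{Re}\,a+i\,\mathrm{Im}\,a).$$
The integrals needed are $\int e^x\,\mathrm{sech}^3x\,dx=2$ and $\int e^x(\mathrm{sech}^3x)'dx=-2$.

In the third pairing, the tail $Q\approx2e^{i\vartheta+X-x}$ and (7) give
$$\int\phi\mathcal R=-\epsilon^{3/2}e^{i\vartheta}\Big(q+\frac{\beta-1}2na+O(\epsilon^\sigma)\Big).$$
Hence, with errors $O(\epsilon^\sigma+\epsilon^{-2}\|f\|^2)$,
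$$\dot q=vq,\quad \dot v=q\,\mathrm{Re}\,a,\quad \dot\mu=-q\,\mathrm{Im}\,a,\quad \dot a=i\Big(\frac{\beta-1}2n-\mu\Big)a+iq.\tag{9}$$
The function $z_*$ solves (9) exactly.

*Energy.* We have $2\mathcal E_0(Q)=w-w^3/3+wp^2$. Using $L\phi=0$ and the same overlap integrals,
$$2\mathcal E(U)=\tfrac23+\epsilon^2H(z)+O(\epsilon^{2+\sigma}),\qquad H=v^2-\mu^2-\frac{\beta-1}4n^2-2q\,\mathrm{Re}\,a.$$
The function $H$ is constant along $z_*$.

We use Weinstein's inequality [13]. It states that $\langle\mathcal E_0''(\mathrm{sech})h,h\rangle\ge c_0\|h\|^2$ whenever $\mathrm{Re}\,h$ is orthogonal to $\mathrm{sech}\,x$ and $x\,\mathrm{sech}\,x$, and $\mathrm{Im}\,h$ is orthogonal to their derivatives.

Let $\phi_j$ be the finitely many modes below $\phi$, with $L\phi_j=-e_j\phi_j$ and $e_j>0$. Put $c_j=\int f\phi_j$. The operator $L$ is coercive on the orthogonal complement of $\phi$ and the $\phi_j$.

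Split $f$ with a quadratic partition of unity that changes over $[2X/3,X/3]$. Apply Weinstein's inequality on the left and the coercivity of $L$ on the right. The localisation errors, the errors in the orthogonality conditions and the effect of $b\phi$ are all $o(1)\|f\|^2$. Thus
$$\langle\mathcal E''(U)f,f\rangle\ge c_1\|f\|^2-C\sum|c_j|^2.$$
Orthogonality also gives $\langle\mathcal E'(U),f\rangle=\langle\mathcal R,f\rangle$. Expanding the conserved quantity $\mathcal E(U+f)$, we find
$$\|f\|^2\le C\Big(\epsilon^2|z-z_*|+\epsilon^{2+\sigma}+\sum|c_j|^2\Big).\tag{10}$$

*Lower modes.* Let $\mathcal R_j=\int\phi_j\mathcal R=O(\epsilon^{3/2})$. The bounds on $m$ and $b_t$ give $\partial_t\mathcal R_j=O(\epsilon^{5/2})$. By (8), $\tilde c_j=c_j-\mathcal R_j/e_j$ satisfies
$$i\partial_t\tilde c_j=-e_j\tilde c_j+O(\epsilon^{5/2}+\epsilon\|f\|).$$
The first term on the right does not change $|\tilde c_j|$.

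Set $G=|z-z_*|+\epsilon^{-2}\sum|\tilde c_j|^2$. Equations (9) and (10) yield $\dot G\le C(G+\epsilon^\sigma)$, and $G(0)=O(\epsilon)$. Thus $G\le C\epsilon^\sigma e^{Cs}$. For small $c$ this bound and (10) prove the claim and close the bootstrap. ∎

### B. A Lyapunov function

Put $r=|a|$ and $\zeta=iq/a=\xi+i\eta$, so that $\dot r=r\xi$ and $\dot v=n\eta$. Call a solution of (5) *incoming* if $(q,v,a,\zeta)\to(0,v_i,0,v_i+i\delta)$ as $s\to-\infty$, and $\xi>0$ for large negative $s$.

**Proposition 3.** *Let $1\le\beta\le2$, $\delta>0$ and $v_i\ge0$. Every incoming solution is global and bounded. As $s\to+\infty$, it converges exponentially in the sense that $q\to0$, $v\to-v_e<0$ and $n\to n_t$. The limits satisfy (2)–(4).*

The proof occupies the rest of this section. System (5) is invariant under
$$(s,v,n,\delta,q)\mapsto(s/h,\,hv,\,hn,\,h\delta,\,h^{3/2}q),\qquad h>0.$$
We may therefore take $\delta=\beta/4\in[\frac14,\frac12]$, which puts the threshold at $n=1$. Let
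$$\tau=\frac{v^2-v_i^2}\delta,\qquad K=1-\frac{4\delta}3\in\big[\tfrac13,\tfrac23\big].$$
Equation (6) becomes
$$\dot v=n\eta=\tfrac\delta2\,[\tau+n(1-n)].\tag{11}$$

Define
$$S=rv-\dot r,\qquad F=r[\delta+(1-2\delta)n-\eta].$$
From $\dot\zeta=\zeta[v-\zeta-i\delta(2n-1)]$ we obtain, writing $\zeta=\rho e^{i\theta}$,
$$\dot S=\eta F,\qquad \dot F=3Kr^2\dot r-\eta S,\qquad \dot\theta=\frac Fr-n,\qquad \frac{\dot\rho}\rho=\frac Sr.\tag{12}$$
In particular $\dot S=\Psi\dot v$, where
$$\Psi(r,\tau)=\frac F{r^2}=\Big(1-\frac{3\delta}2\Big)r+\frac\delta{2r}-\frac{\delta\tau}{2r^3}.$$
The condition $F\le Kr^3$ is equivalent to
$$\tau\ge n-n^2/3.\tag{13}$$
Direct differentiation shows that $\partial_r\Psi\ge0$ wherever (13) holds, and also wherever $r\ge1$ and $\tau\ge0$.

Write $\tau_+=\max(\tau,0)$, and let $r_\tau\ge1$ solve $r_\tau^2(r_\tau^2-1)=\tau_+$. Set
$$\lambda(v)=\Psi(r_\tau,\tau_+)=(1-2\delta)r_\tau+\frac\delta{r_\tau}.$$
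This function satisfies
$$\frac1{2r_\tau}\le\lambda<r_\tau,\qquad\text{and}\qquad Kr_\tau\le\lambda\le\tfrac32K\quad\text{if }\tau\le\tfrac34.\tag{14}$$
The last inequality follows from convexity in $r_\tau\in[1,\sqrt{3/2}]$.

Our Lyapunov function is
$$\Gamma=S-\int_{v_i}^v\lambda(v')\,dv',\qquad \dot\Gamma=\dot v\,(\Psi-\lambda),\qquad \Gamma(-\infty)=0.$$

**Lemma 4.** *$\dot\Gamma\le0$ if $r\ge1$ or if (13) holds.*

*Proof.* Let $r\ge1$. If $\tau\ge0$, then $\dot v$ has the sign of $r_\tau-r$, while $\Psi-\lambda$ has the opposite sign or vanishes. If $\tau<0$, then $\dot v<0$ and $\Psi(r,\tau)\ge\Psi(1,0)=\lambda$.

Now let $r<1$ and assume (13). Then $\dot v>0$. If $\tau\le\frac34$, then $\Psi\le Kr\le\lambda$ by (14). If $\tau>\frac34$, then (13) holds at every radius, so $\Psi(r,\tau)\le\Psi(r_\tau,\tau)=\lambda$. ∎

### C. Approach and reflection

Consider the initial interval $(-\infty,s_1)$ on which $r$ increases. There (12) gives $\sqrt{S^2+F^2}\le Kr^3$. Hence (13) holds, and
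$$\dot\theta\le-\frac n3,\qquad \Big|\frac{d\ln\rho}{d\theta}\Big|\le2,\qquad \Big|\frac{dn}{d\theta}\Big|\le6\rho .$$
It follows that $s_1$ is finite, $\theta(s_1)=-\pi/2$, and $\eta$ changes sign exactly once before $s_1$. With $\rho_0=(v_i^2+\delta^2)^{1/2}$, we also have
$$n+|v|\le C\rho_0,\qquad q\le C\rho_0^{3/2}\qquad(s\le s_1).\tag{15}$$

By (11) and (13), $\eta\le0$ forces $n\ge3/2$. So $v$ first rises to a maximum, at which $\tau\ge\frac34$, and then falls.

At $s_1$ we have $S=rv$ and $r>r_\tau$. If $v(s_1)$ were positive, (14) would give $\Gamma(s_1)>0$, contrary to Lemma 4. Thus $v(s_1)\le0$ and $S(s_1)\le0$.

After $s_1$, as long as $\eta<0$, we have $F>0$, so $S$ decreases. Then
$$\frac d{ds}(Kr^3-F)=\eta S\ge0,$$
so (13) persists and $n\ge3/2$. While $\tau\le\frac9{16}$, Eq. (11) keeps $\dot v$ below a negative constant. Hence there is a first time $s_2\ge s_1$ with $\tau\ge\frac9{16}$, and $v(s_2)<0$.

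We now estimate how far $\Gamma$ has dropped by then. For $\tau<\frac34$, condition (13) means that $r\le r_-$ or $r\ge r_+$, where
$$r_\pm^2=\tfrac32\Big(1\pm\sqrt{1-4\tau/3}\Big).$$
While $v$ rises, $r\le r_-$ by continuity, so $\Psi\le Kr_-$. While $v$ falls, $r\ge r_+$, so $\Psi\ge\Psi(r_+,\tau)=Kr_+$.

Let $\Delta=(v_i^2+3\delta/4)^{1/2}-v_i$. Since $\Gamma$ is monotone, we may keep only selected ranges of $v$:

- The range $[v_i,v_i+\Delta]$ is crossed twice. It contributes at least $K(r_+-r_-)$ to $-\Gamma$ per unit of $v$.
- The range $[-v_i,v_i]$ contributes at least $K(r_+-\frac32)\ge K(\sqrt3-\frac32)$ per unit.
- The range $v<-v_i$, $\tau\le\frac9{16}$, contributes at least $K(r_+-\frac32)$ per unit. Note that $r_+=\frac32$ at $\tau=\frac9{16}$.

These integrands decrease with $\tau$, and convexity gives $\tau\le\frac34(|v|-v_i)/\Delta$ in the first and third ranges. Those two ranges together therefore contribute at least $K\Delta$ times
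$$\frac43\Big(\int_0^{\sqrt3}+\int_{3/2}^{\sqrt3}\Big)\Big(r^2-\frac{r^4}3\Big)dr=\frac{16\sqrt3}{15}-\frac{33}{40}>1 .$$
Since $K\ge\frac13$ and $2\sqrt3-3>0.46$, we conclude that
$$\Gamma(s_2)<-\gamma,\qquad \gamma:=\tfrac13(\Delta+0.46\,v_i)\ge0.24\sqrt\delta .\tag{16}$$
The last inequality follows by minimising over $v_i$.

### D. Escape

On the way out, $r$ might fall below $1$ while (13) fails. To cover this case, define
$$\tilde\Gamma=\Gamma+\frac{\delta^2}{2\gamma}\int_{\min(r,1)}^1x(1-x)^2dx .$$
Put $y=-v$ and $Y=y/\sqrt\delta$. At $s_2$ we have
$$\tilde\Gamma<-\gamma,\qquad r>0,\qquad y>0,\qquad r+Y>1.\tag{17}$$
We show that all four inequalities persist. While they hold, the definition of $\Gamma$ gives
$$\dot r\ge\gamma+\frac{v_i}2+\int_0^y\lambda\,dv'-ry.\tag{18}$$

For $r\le1$ and $y\le v_i$, this implies $\dot r\ge\gamma$. For $r\le1$ and $y>v_i$, we use $1-\lambda\le r_\tau/2$, $r_\tau^2\le1+\tau$ and $y-v_i\le\sqrt{\delta\tau}$. Together with (16), these give in both cases
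$$\dot r\ge\gamma\Big(1-2.1\sqrt{\tau_+(1+\tau_+)}\Big)\qquad(r\le1).\tag{19}$$

*$\tilde\Gamma$ does not increase.* By Lemma 4, only $r<1$ needs attention. Write
$$\dot\Gamma=r\eta(P-\eta),\qquad P=(r_\tau-r)\Big(\frac\delta{r_\tau}-(1-2\delta)r\Big).$$
If $\tau\le0$, then $|P|\le\delta(1-r)$, so $\dot\Gamma\le\frac{\delta^2}4r(1-r)^2$. By (19), the added term contributes at most $-\frac{\delta^2}2r(1-r)^2$.

If $\tau>0$, then $P\le\delta(1-r+r\tau/2)$. By (11),
$$\eta=\frac\delta2\Big(\frac\tau n+1-n\Big)>0,\qquad \eta-P\ge\frac\delta2(1-r)\Big[\frac{\tau(1+r+n)}n-(1-r)\Big].$$
Multiply these, and use $\frac{1+r+n}{n^2(1-r)}\ge12$ and $\frac2r+2+r\ge5$. The result is
$$\dot\Gamma\le-\frac{\delta^2}4r(1-r)^2(12\tau^2+5\tau-1).$$
With (19) we obtain
$$\dot{\tilde\Gamma}\le-\frac{\delta^2}4r(1-r)^2\Big[1+5\tau+12\tau^2-4.2\sqrt{\tau(1+\tau)}\Big].$$
The bracket is positive, because
$$(1+5\tau+12\tau^2)^2-4.2^2\,\tau(1+\tau)\ge1-7.64\,\tau+31.36\,\tau^2>0.$$

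*$r$ does not reach zero.* At such a time (6) would give $\tau=0$. Then (19) would make $r$ increasing just before, which is impossible.

*$r+Y$ does not reach one.* Suppose $r=1-Y$ with $0\le Y\le1$. We have $\lambda\ge\frac12-\frac{Y^2}4$ and $\gamma+\frac{v_i}2\ge\frac{\sqrt{3\delta}}6$. Equation (11) gives $\dot Y\ge-\sqrt\delta\,(\frac{Y^2}2+\frac18)$. Therefore (18) yields
$$\frac{\dot r+\dot Y}{\sqrt\delta}\ge\frac{\sqrt3}6-\frac18-\Big(\frac Y2-\frac{Y^2}2+\frac{Y^3}{12}\Big)\ge\frac{\sqrt3}6-\frac18-\frac{\sqrt2-1}3>0.$$

*$y$ does not reach zero.* At such a time $r>1$ and $\tau\le0$, so (11) would give $\dot y>0$.

Thus (17) holds throughout, and $q$ decreases after $s_1$. Note that
$$d(v^2)=2\,\mathrm{Re}\,a\;dq.$$
Let $M$ be the maximum of $r$ on $[s_1,s]$. Evaluating (6) where this maximum is attained gives
$$\delta M^2(M^2-1)\le v(s_1)^2-v_i^2+2Mq(s_1).$$
By (15), $M^2\le C\rho_0$. The solution is therefore global and bounded. Moreover $v^2$ has bounded variation, so $v\to-v_e\le0$.

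If $v_e$ were zero, (18) would make $r$ unbounded. Hence $v_e>0$ and $q$ decays exponentially. Since $|\dot r|\le q$, we have $r\to r_\infty$ exponentially. Equation (6) now gives the identity in (2), and the bound on $M$ gives the upper bound in (4).

### E. The ejection speed

Let $s\to\infty$ in (18). If $r_\infty\le1$, then $v_e\le v_i$ by (6), and the right side of (18) tends to a limit of at least $\gamma$. This contradicts $\dot r\to0$. Hence $r_\infty>1$, and (18) with (14) gives
$$(r_\infty-1)v_i+\Big(r_\infty-\frac1{2r_\infty}\Big)(v_e-v_i)\ge\frac13(\Delta+0.46\,v_i).\tag{20}$$

Suppose that $n_t=r_\infty^2\le7/6$. Then $r_\infty-1<0.09$, and the final value of $\tau$ is at most $7/36$. The ratio $(|v|-v_i)/\sqrt\tau$ is nondecreasing in $\tau$, so $v_e-v_i\le\sqrt{7/27}\,\Delta$. The left side of (20) is then at most
$$0.09\,v_i+\frac{2\sqrt2}9\Delta,$$
which is less than the right side. Therefore $n_t>7/6$. Undoing the normalisation gives (2) and (3).

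For bounded $v_i$, in normalised units, this also proves the lower bound in (4). For large $v_i$, use $r_+^4\ge3|\tau|$ on the range $|v|\le v_i$ in Section III C. This gives $-\Gamma(s_2)\ge c\,v_i^{3/2}$. On the other hand,
$$-\Gamma(s_2)\le-\Gamma(\infty)\le r_\infty v_e\le Cr_\infty v_i.$$
Hence $n_t\ge c\,v_i$, and the lower bound follows from (2). ∎

## IV. Multi-node trapped modes and stationary solitons

### A. The range of $\beta$

Proposition 3 requires $\beta\le2$. We show that this holds for any number of nodes.

Let $x_m\le0$ be the leftmost critical point of $\phi$, and put $N(x)=\int_{-\infty}^x\phi^2$. To the left of $x_m$, both $\phi$ and $\phi'$ are positive, and
$$(\phi'^2-\phi^2)'=4W\phi\phi'\le0.$$
Thus $\phi'\le\phi$ there, and integration gives $\phi^2\le2N$.

The function $J=-1-2W$ is positive at $x_m$, since otherwise $\phi$ would be convex up to $x_m$. It is also nondecreasing on $[x_m,0]$. Sonin's classical argument gives
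$$\Big(\phi^2+\frac{\phi'^2}J\Big)'=-\frac{J'\phi'^2}{J^2}\le0 .$$
Hence $\phi^2\le\phi(x_m)^2\le2N$ on that interval too. Since $\phi^2$ is even,
$$\int\phi^4\le2\int_0^{1/2}2N\,dN=\tfrac12,$$
and so $1<\beta\le2$.

### B. Launch from a finite distance

It remains to connect the data $(q_0,v_i,0)$, with $q_0=2Ae^{-\ell}$, to incoming solutions.

*Moving soliton.* For $v_i>0$, the equilibrium $(0,v_i,0)$ of (5) has eigenvalues $v_i$, $0$ and $\pm i\delta$. Its unstable manifold has one branch with $q>0$, on which $a=iq/(v_i+i\delta)+O(q^2)$. This branch is the unique incoming solution, and its exit speed defines $\mathcal V_\beta(v_i,\delta)$. Homogeneity follows from the scaling invariance of (5).

For the solution launched from $q_0$, integration of (5) gives $r\le2q/v_i$ and $|v-v_i|\le2q^2/v_i^2$ as long as $v\ge v_i/2$. Shift time so that $q$ takes a fixed small value at $s=0$. Every limit as $q_0\to0$ then approaches the equilibrium exponentially in backward time. It is therefore the incoming solution.

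*Stationary soliton.* Let $v_i=0$ and use the normalisation of Section III B. Put
$$Z=\big(\sqrt{S^2+F^2}-Kr^3\big)_+,$$
whose initial value is $q_0$. While $n\le\frac1{10}$ and $v\le\frac1{10}$, Eq. (11) gives $\dot v\ge v^2/2+n/10$. In particular $v>0$ after the launch, and then $r>0$ by (6). Moreover,
$$v^2=\delta\Big(n-\frac{n^2}3\Big)+2r(Kr^3-F)\ge0.24\,n-2rZ.\tag{21}$$

We have $-\dot r=S-rv\le Z+r(n-v)$. If $v<n$, then (21) forces $r<15Z$. Hence $-\dot r\le3Z$ in all cases. Equation (12) now gives
$$\dot Z\le12\,nZ\le120\,Z\dot v,$$
so $Z\le Cq_0$. By (21), for small $q_0$ the velocity reaches $\frac1{10}$ before $n$ does.

Shift this moment to $s=0$. The states there are bounded, and $\dot v\le C(v^2+q_0^2)$ before it. A subsequence as $q_0\to0$ therefore converges to a solution on $(-\infty,0]$ with $v>0$, $v(-\infty)=0$ and $Z=0$. For this solution, (21) gives $r>0$, $r(-\infty)=0$ and $v>n$. Since $|S|,|F|\le Kr^3$, we obtain $\xi>0$ and $\zeta\to i\delta$. The limit is thus an incoming solution.

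*Proof of Theorem 1.* Suppose that a solution of (5) reaches a state with $v<0$ and $q$ small enough in terms of $v$ and $r$. Then $q$ decays exponentially from that time on, and the remaining changes in $v$ and $r$ are $O(q)$. Escape is therefore an open condition, and $v_e$ and $n_t$ depend continuously on the data.

By the convergence just shown and Proposition 3, the solution launched from any sufficiently small $q_0$ is bounded, escapes, and satisfies (2)–(4), after a slight adjustment of $C_1$ and $C_2$. This proves (b) and (c). Part (a) follows from Proposition 2 and the exponential convergence of $q$, $v$ and $n$. ∎

## V. Conclusions and outlook

We have proved that soliton ejection occurs in the cubic nonlinear Schrödinger equation. A slow or stationary soliton tuned just above an admissible linear level gives the well more norm than is needed to break even in energy, and it leaves with the surplus. The speed obeys the explicit bound (3) and the sharp scaling (4). In the limit considered, it depends on the shape of the well only through $\int\phi^4$.

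The result has three limits. First, it requires $\delta$ and $v_i$ to be small compared with $\kappa$, so it does not cover the simulations of [5] in which a large fraction of the soliton is trapped. Second, the field equation is controlled through the collision and for a logarithmically long time afterwards, but not for all time. Third, $\mathcal V_\beta$ is determined by Eq. (5) but is not given in closed form, and the constant in (3) is not optimal. Large detuning and simultaneous two-soliton ejection are natural next problems.

## References

[1] A. L. Marchant et al., Phys. Rev. A **93**, 021604 (2016).

[2] R. H. Goodman, P. J. Holmes and M. I. Weinstein, Physica D **192**, 215 (2004).

[3] C. Lee and J. Brand, Europhys. Lett. **73**, 321 (2006).

[4] T. Ernst and J. Brand, Phys. Rev. A **81**, 033614 (2010).

[5] T. Uthayakumar, L. Al Sakkaf and U. Al Khawaja, arXiv:2106.14427.

[6] L. Al Sakkaf and U. Al Khawaja, arXiv:2201.02678.

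[7] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[8] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007).

[9] K. Datchev and J. Holmer, Commun. Partial Differ. Equ. **34**, 1074 (2009).

[10] C. C. Hogan and J. Murphy, arXiv:2310.06769.

[11] M. Caliaro and D. Noja, arXiv:2603.09775.

[12] A. D. Stone Jr. and C. C. Hogan, arXiv:2610.17486.

[13] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[14] V. I. Karpman and V. V. Solov'ev, Physica D **3**, 487 (1981).

[15] Y. Zhu and J. Yang, Phys. Rev. E **75**, 036605 (2007).
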